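\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathscr{C}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\Z}{\mathscr{Z}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[Prime power dimension in positive characteristic]{Hopf algebras and fusion categories of prime power dimension in positive characteristic}
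\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be an algebraically closed field of characteristic $p>0$, and let $\ell$ be any prime. We prove that every Hopf algebra of dimension $\ell^2$ over $k$ is pointed. This answers a question of L. Wang and X. Wang, and completes the classification in dimension $\ell^2$. For the proof, we show that every fusion category over $k$ of Frobenius--Perron dimension $\ell^a$ is nilpotent, and is pointed if $\ell=p$. If it is integral, its center is the representation category of a twisted double. In particular, Kaplansky's fifth conjecture holds in all prime power dimensions, and semisimple Hopf algebras of dimension $p^a$ over $k$ are commutative.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\ell$ be a prime. Over an algebraically closed field of characteristic $0$, a Hopf algebra of dimension $\ell^2$ is a group algebra or a Taft algebra \cite{M1,AS,N}. Over such a field, a fusion category of Frobenius--Perron dimension $\ell^a$ is nilpotent \cite{ENO}, and if it is integral then it is group-theoretical \cite{DGNO}. The proofs rest on the class equation and on traces of powers of the antipode. In characteristic $p$ these give only congruences modulo $p$.

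From now on, $k$ is an algebraically closed field of characteristic $p>0$. L. Wang and X. Wang \cite{WW} classified the pointed Hopf algebras of dimension $\ell^2$ over $k$, and asked whether there are any others. Ng and X. Wang \cite{NW2} showed that for $\ell=p\le 5$, such a Hopf algebra or its dual is pointed. The results on fusion categories can be transferred to $k$ by lifting \cite{ENO,E1}, but only when the global dimension is already known to be nonzero.

In this paper we remove these restrictions. We begin with fusion categories. As in \cite{G}, $\Coh(G,\omega)$ denotes the category of sheaves on $G$ with associator $\omega$. For a finite group $G$, its objects are the $G$-graded vector spaces.

\begin{theorem}\label{fusion}
Let $\C$ be a fusion category over $k$ with $\FPdim(\C)=\ell^a$.
\begin{enumerate}
\item If $a>0$ then $\C$ is faithfully graded by $\ZZ/\ell$. Hence $\C$ is nilpotent.
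\item If $\ell=p$ then $\C\cong\Coh(G)$ for a finite $p$-group $G$.
\item If $\ell\ne p$ then the global dimension of $\C$ is nonzero. If moreover $\C$ is integral, then $\Z(\C)\cong\Z(\Coh(G,\omega))$ as braided categories, for some finite $\ell$-group $G$ and $\omega\in H^3(G,k^\times)$.
\end{enumerate}
\end{theorem}

Kaplansky's fifth conjecture asserts that the antipode $S$ of a semisimple Hopf algebra satisfies $S^2=\Id$. It is known in characteristic $0$ \cite{LR}, for cosemisimple Hopf algebras that are also semisimple \cite{EG}, and when $p$ is large compared to the dimension \cite{S,EG}. We do not settle it in general, but Theorem \ref{fusion} gives the following case for every $p$.

\begin{corollary}\label{kap}
Let $H$ be a semisimple Hopf algebra of dimension $\ell^a$ over $k$. Then $S^2=\Id$. Moreover, $H$ is commutative if $\ell=p$, and cosemisimple if $\ell\ne p$.
\end{corollary}

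For connected $H$, the commutativity is due to Masuoka \cite{M2}.

We then answer the question of \cite{WW} in dimension $\ell^2$. This is our main result.

\begin{theorem}\label{main}
Every Hopf algebra of dimension $\ell^2$ over $k$ is pointed. Thus it is a group algebra or a Taft algebra if $\ell\ne p$, and it belongs to one of the fourteen types listed in \cite{WW} if $\ell=p$.
\end{theorem}

We use Gelaki's recognition theorem for twisted doubles in characteristic $p$ \cite{G}. There a category is shown to be pointed, and its grading is found, by a count of Frobenius--Perron dimensions of projective covers in which an inequality is forced to be an equality. Lemma \ref{grading} rests on a similar count that needs no Tannakian subcategory to start from, and Gelaki's theorem itself finishes the proof of Theorem \ref{fusion}.

To force the equality we use the rotation operators of \cite{KSZ,NS}, whose traces are used in \cite{KSZ} to obtain congruences modulo a prime. Over a finite field, rotations satisfy congruences modulo arbitrarily high prime powers (Lemma \ref{orbit}), and in the limit these become identities in characteristic $0$.

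Section \ref{prelim} contains background and the two lemmas just mentioned. Theorem \ref{fusion}, Corollary \ref{kap} and Theorem \ref{main} are proved in Sections \ref{pffusion}, \ref{pfkap} and \ref{pfmain}. Section \ref{examples} illustrates the hypotheses.

\section{Preliminaries}\label{prelim}

\subsection{Finite tensor categories}\label{ftc}
(See \cite[Chapter 6]{EGNO}.) Let $\C$ be an integral finite tensor category over $k$, with simple objects $X_i$ and their projective covers $P_i$. Write
$$d:=\FPdim,\qquad d_i:=d(X_i),\qquad q:=\FPdim(\C)=\sum_i d_i\,d(P_i).$$
Let $K$ be the Grothendieck ring of $\C$, and $\Pr$ the Grothendieck group of its projective objects. Then $\Pr$ is a $K$-bimodule and a ring, possibly without unit. Representations of $K$ are applied to $\Pr$ through the Cartan map $\Pr\to K$.

Put $t(P):=\dim\Hom(\one,P)$ for projective $P$, and $Q_i:={}^*P_i$. The $Q_i$ form a basis of $\Pr$, and $t(Q_iX_j)=\delta_{ij}$. The norms
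$$\Big\|\sum c_iX_i\Big\|:=\sum|c_i|d_i,\qquad \Big\|\sum c_iQ_i\Big\|:=\sum|c_i|d(Q_i)$$
on $K_{\mathbb{C}}$ and $\Pr_{\mathbb{C}}$ are submultiplicative.

Fix a finite Galois extension $L\subset\mathbb{C}$ of $\QQ$ that splits $K_\QQ$. Below, $\psi$ runs over the irreducible representations of $K_L$, and $\tr_\psi$ is the character of $\psi$. One of them is $d$. The group ${\rm Gal}(L/\QQ)$ permutes the $\psi$ and fixes $d$.

For a matrix $M$ of size $\dim\psi$, let
$$\rho_\psi(M):=\sum_i\Tr(M\psi(X_i))\,Q_i,\qquad F_\psi:=\psi(\rho_\psi(1)).$$
Then $t(\rho_\psi(M)x)=\Tr(M\psi(x))$ for all $x\in K$. It follows that $\rho_\psi(M)x=\rho_\psi(M\psi(x))$, and hence that
\begin{equation}\label{rho}
\psi(\rho_\psi(M))=F_\psi M,\qquad \psi'(\rho_\psi(M))=0\quad\text{for }\psi'\not\cong\psi.
\end{equation}
The coefficients of $\rho_\psi(1)$ are algebraic integers, and therefore so are the eigenvalues of $F_\psi$. Note that $F_d=q$.

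\subsection{Gradings}
If $\C$ is faithfully graded by a group $\Gamma$, then every component contributes $q/|\Gamma|$ to the sum $\sum_i d_id(P_i)$. This follows by taking homogeneous parts in the identity $X\sum_i d_iP_i=d(X)\sum_i d_iP_i$.

\begin{lemma}\label{grading}
Suppose that for some $\psi\ne d$, the matrix $F_\psi$ has an eigenvalue $f\ne0$ such that $f/q$ is an algebraic integer. Then $\C$ is faithfully graded by a nontrivial cyclic group.
\end{lemma}

\begin{proof}
The norm of $f/q$ is a nonzero integer, so after Galois conjugation we may assume that $|f|\ge q$.

Realize $\psi$ as a quotient of $K_{\mathbb{C}}$, with the quotient norm. Then $\|\psi(X_i)\|\le d_i$. Choose a unit vector $u$ with $F_\psi u=fu$, and a functional $\xi$ of norm $1$ with $\xi(u)=1$. Let $M:=\xi(\cdot)u$ and $\rho:=\rho_\psi(M)$. Then $\rho=\sum c_iQ_i$, where $c_i=\xi(\psi(X_i)u)$ satisfies $|c_i|\le d_i$. We have $t(\rho)=1$, and $\rho^2=\rho_\psi(MF_\psi M)=f\rho$ by (\ref{rho}). Therefore
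$$q\le|f|\le\|\rho\|\le\sum_i d_i\,d(P_i)=q.$$
So $\rho/f=q^{-1}\sum\mu_id_iQ_i$ with $|\mu_i|=1$, and no cancellation occurs when this idempotent is squared. That is, $\mu_l=\mu_i\mu_j$ whenever $Q_l$ is a summand of $Q_i\ot Q_j$. Call $\mu_i$ the degree of $Q_i$.

If $X$ is a composition factor of $Q_j$, then $Q_i\ot X$ is a nonzero direct summand of $Q_i\ot Q_j$. So all its summands have degree $\mu_i\mu_j$, and $\deg(X):=\mu_j$ depends only on $X$. In particular, $\deg$ is constant on blocks. If $Z$ is a composition factor of $X\ot Y$, with $X,Y$ simple, then $Q_i\ot Z$ is a summand of $Q_i\ot X\ot Y$. Hence $\deg(Z)=\deg(X)\deg(Y)$.

We have obtained a faithful grading by a finite subgroup of $\mathbb{C}^\times$. If this group were trivial, the matrix coefficient $\xi(\psi(\cdot)u)$ would be a nonzero multiple of $d$. This is impossible, since $\psi\ne d$.
\end{proof}

\subsection{Brauer traces}\label{brauer}
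In this subsection $k=\overline{\FF}_p$. Let $W$ be the ring of Witt vectors of $k$, and $\phi$ its Frobenius automorphism. For a square matrix $A$ over $k$, let $\br(A)\in W$ be the sum of the Teichm\"uller lifts $[\lambda]$ of its eigenvalues. It is a sum of roots of unity, and $\br(A^p)=\phi(\br(A))$.

\begin{lemma}\label{orbit}
Let $\FF\subset k$ be a finite field, and $n\ne p$ a prime. There is an integer $c\ge1$ with the following property. If $j>c$, and $A$ is an operator on a space $U$ that is defined over $\FF$ and satisfies $A^{n^j}=1$, then
$$\br(A^{n^{j-1}})\equiv\dim U\pmod{n^{j-c}\,\ZZ[\zeta_n]}.$$
\end{lemma}

\begin{proof}
The integer $|\FF|$ topologically generates an open subgroup of $\ZZ_n^\times$, which contains $1+n^c\ZZ_n$ for some $c\ge1$. The difference of the two sides is $\sum_\zeta m_\zeta([\zeta]^{n^{j-1}}-1)$, where $\zeta$ runs over the roots of unity of order $n^j$, and $m_\zeta$ is the multiplicity of $\zeta$ as an eigenvalue of $A$. Two such roots are conjugate over $\FF$ if their ratio is an $n^{j-c}$-th root of unity. So the summand is constant on cosets of size $n^{j-c}$.
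\end{proof}

The next congruence is classical.

\begin{lemma}\label{witt}
If $\widetilde A$ is a matrix over $W$ lifting $A$, then $\Tr(\widetilde A^{p^r})\equiv\br(A^{p^r})$ modulo $p^{r+1}$.
\end{lemma}

\begin{proof}
Expand the trace as a sum over words of $p^r$ indices. A cyclic orbit of size $p^i$ contributes $p^iu^{p^{r-i}}$, where $u$ is a product of entries of $\widetilde A$. Modulo $p^{r+1}$, this depends only on $u$ modulo $p$. So we may choose any lift, and we take one that is conjugate to a triangular matrix with Teichm\"uller diagonal entries.
\end{proof}

\subsection{Rotation operators}\label{rot}
Let $\delta:\Id\to(\cdot)^{****}$ be an isomorphism of tensor functors on $\C$. A \emph{pivotal pair} is an object $X$ with an isomorphism $\alpha:X\to X^{**}$ such that $\alpha^{**}\alpha=\delta_X$. For such a pair, let $E$ be the composite
$$\Hom(\one,X^{\ot N})\cong\Hom(\one,X^{\ot(N-1)}\ot X^{**})\xrightarrow{\ \Id\ot\alpha^{-1}\ }\Hom(\one,X^{\ot N})$$
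(see \cite{NS}). For $m\mid N$, the power $E^m$ is the corresponding operator for the pair $(X^{\ot m},\alpha^{\ot m})$. Also $E^N(h)=(\alpha^{-1})^{\ot N}h^{**}$, so $E^{2N}=1$ by naturality of $\delta$.

A pivotal structure makes every object a pivotal pair. In a fusion category $\delta$ always exists \cite{ENO2}, and every simple object underlies a pivotal pair. There are two choices of $\alpha$ if $p\ne2$, and one if $p=2$. In this case the pivotal pairs form a tensor category $\widetilde\C$ whose Grothendieck ring is a fusion ring; for $p=2$ this ring is $K$.

The quantum trace $\dim(X,\alpha):=\Tr(\alpha)$ is a homomorphism from this ring to $k$. It is nonzero on simple objects \cite[Sections 4.7, 4.8]{EGNO}. The global dimension of $\C$ is $\sum_i\dim(X_i)\dim(X_i^*)$, and the terms do not depend on the choice of $\alpha$.

\subsection{Hopf algebras}\label{hopf}
(See \cite{R}.) Let $H$ be a finite dimensional Hopf algebra over $k$, and $\C=\Rep(H)$. We call $H$ \emph{basic} if all its simple modules have dimension $1$, i.e., if $H^*$ is pointed. The characters $\chi_V$ define an algebra embedding $K\ot k\subset H^*$. In $K$ we have
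$$[H]=\sum_i\dim(P_i)X_i,\qquad x[H]=[H]x=d(x)[H].$$
We will use the following results.

\begin{enumerate}
\item[(H1)] (Nichols--Zoeller) $H$ is free over its Hopf subalgebras. Hence the dimensions of Hopf subalgebras and quotients divide $\dim H$.
\item[(H2)] (Radford) $S^4$ is the composite of the commuting conjugations by the distinguished grouplike elements of $H$ and $H^*$. Hence its order divides $\dim H$.
\item[(H3)] $\Tr(S^2)\ne0$ if and only if $H$ is semisimple and cosemisimple \cite{LR}. In that case $S^2=\Id$ \cite{EG}.
\item[(H4)] If $H$ is unimodular and $S^2$ is inner, then $H$ is a symmetric algebra \cite{OS}.
\item[(H5)] If $H$ is not semisimple and $P$ is projective, then every module map $P\to P^{**}$ has trace $0$ as a linear operator on $P$ \cite[Lemma 1.1]{NW1}.
\item[(H6)] If $\dim H=p$ then $H$ is commutative \cite[Theorem 2.1]{NW1}.
\item[(H7)] A pointed Hopf algebra of dimension $\ell^2$ is a group algebra or a Taft algebra if $\ell\ne p$. For $\ell=p$ there are fourteen types \cite{WW}.
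\end{enumerate}

\section{The proof of Theorem \ref{fusion}}\label{pffusion}

\subsection{Galois symmetry of formal codegrees}\label{galois}
In this subsection $k=\overline{\FF}_p$, and $\C$ is of one of the following two kinds:
\begin{enumerate}
\item[(i)] an integral fusion category;
\item[(ii)] $\Rep(H)$ for a pivotal Hopf algebra $H$, such that $K_\QQ$ is semisimple and the Cartan map $\Pr_\QQ\to K_\QQ$ is bijective.
\end{enumerate}
Case (ii) is needed in Section \ref{pfmain}. In both cases $t$ is a nondegenerate symmetric trace on the semisimple algebra $K_\QQ=\Pr_\QQ$. So
\begin{equation}\label{codeg}
t=\sum_\psi f_\psi^{-1}\tr_\psi
\end{equation}
for some $f_\psi\in L^\times$, and $F_\psi$ is the scalar $f_\psi$. In particular, $f_\psi$ is an algebraic integer, and $f_{\gamma\psi}=\gamma(f_\psi)$ for $\gamma\in{\rm Gal}(L/\QQ)$.

For fusion categories in characteristic $0$, the last assertion of the next proposition is a theorem of Ostrik \cite{O}.

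\begin{proposition}\label{unit}
For every $\gamma\in{\rm Gal}(L/\QQ)$ there is an element $w\in K\ot\mathcal{O}_L$ that acts in each representation $\gamma\psi$ by the scalar $\gamma(f_\psi)/f_\psi$. In particular, all Galois conjugates of $f_\psi$ generate the same ideal of $\mathcal{O}_L$.
\end{proposition}

\begin{proof}
Let $n\ne p$ be an odd prime. For a pivotal pair $(P,\alpha)$ with $P$ projective, set
$$\nu(P):=\br\big(E^2\mid\Hom(\one,P^{\ot n})\big)\in\ZZ[\zeta_n].$$
In case (ii) we take $\alpha$ to be the pivotal structure.

We first check that $\nu$ is an additive function on $\Pr$. A decomposition of the pair $P$ decomposes $\Hom(\one,P^{\ot n})$ into summands indexed by words of length $n$. The operator $E^2$ permutes the summands for nonconstant words in cycles of length $n$, so they contribute $0$ to $\nu$. This settles case (ii). In case (i) the same argument applies to a composition series in $\widetilde\C$, after passing to the associated graded space. Moreover, for a simple object, $E^2$ does not depend on the sign of $\alpha$. So $\nu$ is additive and independent of $\alpha$.

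The category $\C$, its indecomposable projectives, and a choice of $\alpha$ for each of them, are defined over a finite field. Applying Lemma \ref{orbit} to $E^2$ on $\Hom(\one,P^{\ot n^j})$, we get
\begin{equation}\label{cong}
\nu(x^{n^{j-1}})\equiv t(x^{n^j})\pmod{n^{j-c}}
\end{equation}
for $x=[P]$, with $c$ independent of $P$ and $j$. Classes of projective objects are dense in $\Pr\ot\ZZ_n$, so (\ref{cong}) holds for all $x\in\Pr\ot\ZZ_n$.

Call $y\in\Pr\ot\ZZ_n$ \emph{periodic} if $y^{n^b}=y$ for some $b\ge1$. Letting $j\to\infty$ in (\ref{cong}) with $j\equiv1$ modulo $b$, we obtain the equality $\nu(y)=t(y^n)$ for periodic $y$.

Choose a basis of $K_\QQ$ consisting of semisimple elements $x\in K$. For almost all $n$, we have $\Pr\ot\ZZ_n=K\ot\ZZ_n$, and each $\ZZ_n[x]$ is a product of unramified extensions of $\ZZ_n$. Then the periodic elements span $K\ot\QQ_n$.

By Chebotarev's theorem we can choose such an $n$, unramified in $L$, and an embedding $L\subset\overline{\QQ}_n$ with Frobenius element $\gamma$. The nonzero eigenvalues of a periodic element $y$ are roots of unity of order prime to $n$. Hence $\tr_\psi(y^n)=\tr_{\gamma\psi}(y)$, and (\ref{codeg}) gives
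$$\nu=t_\gamma,\qquad\text{where }t_\gamma:=\sum_\psi f_\psi^{-1}\tr_{\gamma\psi}.$$
So the values of $t_\gamma$ on $\Pr$ are algebraic integers.

Put $w:=\sum_it_\gamma(Q_i)X_i\in K\ot\mathcal{O}_L$. Then $t(xw)=t_\gamma(x)$ for all $x$. Comparing with (\ref{codeg}), we see that $w$ acts in $\gamma\psi$ by $f_{\gamma\psi}/f_\psi$. This ratio is therefore an algebraic integer for all $\gamma$ and $\psi$, which gives the last assertion.
\end{proof}

\subsection{$\C$ is graded}
We prove Theorem \ref{fusion}(1). This is a statement about the Grothendieck ring of $\C$. The categorifications of a given fusion ring are the points of a scheme of finite type over $\FF_p$, so we may assume $k=\overline{\FF}_p$. The order of a grading group divides $\ell^a$, so it suffices to find a faithful grading by a nontrivial abelian group.

If $\C$ is not integral, its Grothendieck ring has such a grading by \cite[Theorem 3.10]{GN}. Suppose $\C$ is integral, and let $v$ be a valuation of $L$ with $v(\ell)=1$. Evaluating (\ref{codeg}) at $\one$ gives
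$$1=\frac{1}{\ell^a}+\sum_{\psi\ne d}\frac{\dim\psi}{f_\psi}.$$
So $v(f_\psi)\ge a$ for some $\psi\ne d$. By Proposition \ref{unit}, the same inequality holds at every prime of $L$ above $\ell$. Thus $f_\psi/\ell^a$ is an algebraic integer, and Lemma \ref{grading} applies.

For the rest of this section $k$ is again arbitrary, and $\C_0$ is the trivial component of a faithful $\ZZ/\ell$-grading. We have $\FPdim(\C_0)=\ell^{a-1}$.

\subsection{The case $\ell=p$}
By induction on $a$, we may assume that $\C_0$ is pointed. For a simple object $X$, the object $X\ot X^*$ lies in $\C_0$. Hence
\begin{equation}\label{stab}
X\ot X^*=\bigoplus_{g\in\Sigma}g,
\end{equation}
where $\Sigma$ is the group of invertible objects $g\in\C_0$ with $g\ot X\cong X$.

Make $X$ a pivotal pair. Then each $g$ in (\ref{stab}) becomes a pivotal pair, and the evaluation map $X\ot X^*\ot X\to X$ restricts to an isomorphism $g\ot X\cong X$ in $\widetilde\C$. As $\dim(X)\ne0$, we get $\dim(g)=1$. So $|\Sigma|=\dim(X)\dim(X^*)\ne0$ in $k$. But $\Sigma$ is a $p$-group, so it is trivial and $X$ is invertible.

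Thus $\C\cong\Coh(G,\omega)$ for a $p$-group $G$. Since $k^\times$ is uniquely $p$-divisible, $H^3(G,k^\times)=0$. This proves (2).

\subsection{The case $\ell\ne p$}
For $g\in\ZZ/\ell$, let $R_g:=\sum\dim(X^*)X$, summed over the simple objects of $\widetilde\C$ of degree $g$. By Frobenius reciprocity, $YR_0=\dim(Y)R_g$ for a simple object $Y$ of degree $g$. Hence $\dim(R_g)=\dim(R_0)$. So the global dimension of $\C$ is $\ell$ times that of $\C_0$, and by induction it is $\ell^a\ne0$.

Now let $\C$ be integral. A fusion category of nonzero global dimension has a semisimple center \cite{DSS}. It also has a unique lift to the Witt vectors, and so does any braiding on it \cite[Section 9]{ENO}. We denote the resulting category in characteristic $0$ by a hat.

By the first paragraph, this applies to $\C$, to $\Z(\C)$, and to the fusion subcategories of $\Z(\C)$, since the Frobenius--Perron dimension of each is a power of $\ell$. Write $\C$ as the representation category of a quasi-Hopf algebra. The double of a lift is a lift of the double, so $\widehat{\Z(\C)}\cong\Z(\widehat\C)$.

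By \cite{DGNO}, $\widehat\C$ is group-theoretical. So $\Z(\widehat\C)$ contains the Tannakian category of a group $G$ of order $\ell^a$. Lifting preserves fusion rules, so this category is $\widehat\E$ for a fusion subcategory $\E\subset\Z(\C)$. The squared braiding of $\E$ is trivial, because this is true for its lift. Symmetric fusion categories of nonzero global dimension with equivalent lifts are equivalent \cite[Theorem 4.1]{E1}, so $\E\cong\Rep(G)$ over $k$. Since $\FPdim(\E)^2=\FPdim(\Z(\C))$, the subcategory $\E$ is Lagrangian.

Finally, by \cite[Theorem 1.1]{G}, a finite non-degenerate braided tensor category with a Tannakian Lagrangian subcategory $\Rep(G)$ is equivalent to $\Z(\Coh(G,\omega))$ for some $\omega$. This proves (3). \qed

\section{The proof of Corollary \ref{kap}}\label{pfkap}

If $\ell=p$, then by Theorem \ref{fusion}(2) all simple $H$-modules have dimension $1$. So $H$ is commutative, and $S^2=\Id$.

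Let $\ell\ne p$. As $H$ is semisimple, $S^2$ is conjugation by some $u\in H^\times$. Hence $\Tr(S^2)=\sum_i\Tr_{X_i}(u)\Tr_{X_i}(u^{-1})$, which is the global dimension of $\Rep(H)$. It is nonzero by Theorem \ref{fusion}(3), and we conclude by (H3). \qed

\section{The proof of Theorem \ref{main}}\label{pfmain}

By duality and (H7), it suffices to show that every Hopf algebra $H$ of dimension $\ell^2$ is basic. For $\ell=2$ this is clear, since $1+2^2>4$. So let $\ell$ be odd. The non-basic Hopf algebra structures form a constructible set defined over $\FF_p$, so we assume throughout this section that $k=\overline{\FF}_p$.

Suppose $H$ is semisimple. By Theorem \ref{fusion}(1), applied twice, $\Rep(H)$ has a grading whose trivial component is pointed of dimension $\ell$. Then (\ref{stab}) shows that $\dim(X)^2$ divides $\ell$ for every simple module $X$. So $H$ is basic, and only the non-semisimple case remains.

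\subsection{The order of the antipode}

\begin{proposition}\label{antipode}
Let $p\ne2$, and let $H$ be a Hopf algebra of odd dimension $q$. Then $S^{2q}=\Id$.
\end{proposition}

\begin{proof}
By (H2), $\sigma:=S^{2q}$ satisfies $\sigma^2=\Id$. So $\tau:=\br(\sigma)$ is an odd integer. Let $\Lambda\ne0$ be a left integral of $H$, and write $\sigma(\Lambda)=\epsilon\Lambda$ with $\epsilon=\pm1$.

Let $N=2^{j-1}$, and let $U$ be the space of invariants of the $H$-module $H^{\ot N}$. The map $z\mapsto\Lambda\cdot(1\ot z)$ is an isomorphism $H^{\ot(N-1)}\to U$. Hence $\dim U=q^{N-1}$ and $\br(\sigma^{\ot N}\mid U)=\epsilon\tau^{N-1}$.

An invariant tensor $\sum y\ot z$ satisfies $\sum y\ot hz=\sum S(h)y\ot z$. It follows that $U$ is preserved by the rotation
$$E(h_1\ot\dots\ot h_N):=h_2\ot\dots\ot h_N\ot S^{-2}(h_1).$$
We have $(E^q)^N=\sigma^{\ot N}$. So Lemma \ref{orbit}, with $n=2$ and $A=E^q$, gives
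$$\epsilon\tau^{N-1}\equiv q^{N-1}\pmod{2^{j-c}}.$$
As $j\to\infty$, both $\tau^N$ and $q^N$ tend to $1$ in $\ZZ_2$. Therefore $\tau=\epsilon q$, i.e., $\sigma=\epsilon\Id$. Since $\sigma(1)=1$, we get $\sigma=\Id$.
\end{proof}

\subsection{The case $\ell=p$}

\begin{lemma}\label{proj}
Let $H$ be a non-semisimple Hopf algebra of dimension $p^2$. Then $p$ divides the dimension of every projective $H$-module. If $H$ is not basic, then it is pivotal, it is a symmetric algebra, and its only $1$-dimensional module is the trivial one.
\end{lemma}

\begin{proof}
Let $P$ be an indecomposable projective module with an isomorphism $\alpha:P\to P^{**}$. By Proposition \ref{antipode}, the linear map $\alpha^{p^2}$ is a module automorphism of $P$. So it has a single eigenvalue, and so does $\alpha$. By (H5), $p\mid\dim P$. This applies in particular to the projective cover of $\one$.

If $H$ has a nontrivial $1$-dimensional module, then by (H1) it has at least $p$ such modules, counting the trivial one. Their projective covers have the same dimension, a multiple of $p$. They therefore exhaust $\dim H$, and $H$ is basic.

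Otherwise $H$ is unimodular, and $S^4$ is conjugation by a grouplike element, by (H2). As $S^2$ has odd order, it is a power of $S^4$. So $H$ is pivotal, and it is symmetric by (H4). The first paragraph now applies to every $P$.
\end{proof}

Assume, for a contradiction, that $H$ has dimension $p^2$ and is not basic. Let $r\ge2$ be the number of its simple modules. Put $m_i:=\dim(P_i)/p\in\ZZ$, and
$$R:=[H]/p=\sum_im_iX_i\in K.$$
Then $d(R)=p$, so $r\le p$. Also $K_\QQ=\QQ R\times I$, where $I:=\ker d$.

\begin{lemma}\label{local}
The algebra $K\ot k$ is local. Consequently, the eigenvalues of any $x\in K\ot\mathcal{O}_L$ are congruent to $d(x)$ modulo every prime above $p$.
\end{lemma}

\begin{proof}
The Hopf algebra $H^*$ is not semisimple. Otherwise, by Corollary \ref{kap}, $H$ would be the group algebra of a $p$-group, which is basic. So by Lemma \ref{proj}, we have $[H^*]=p[M]$ in the Grothendieck ring of $H^*$, for some $H^*$-module $M$. Then $[M]^2=p[M]$, so the character $\chi_M\in H$ is nilpotent.

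Let $\epsilon=\sum c_i\chi_{X_i}\in K\ot k\subset H^*$ be an idempotent. In $k$ we have
$$\dim(\epsilon M)=\langle\epsilon,\chi_M\rangle=\sum_ic_i\Tr_{X_i}(\chi_M)=0.$$
Hence $\dim(\epsilon H^*)=p\dim(\epsilon M)$ is divisible by $p^2$, and $\epsilon$ is $0$ or $1$.
\end{proof}

The next lemma refines the trace estimate of \cite[Section 3]{E2}. Its conclusion resembles a theorem of Hanaki and Uno on association schemes of prime order \cite{HU}.

\begin{lemma}\label{division}
$I$ is a division algebra, and the Cartan map $\Pr_\QQ\to K_\QQ$ is bijective.
\end{lemma}

\begin{proof}
Let $J$ be a minimal left ideal of $I$, and put
$$\Delta(x):=d(x)\dim_\QQ J-\Tr(x\mid J).$$
The eigenvalues of $X_i$ have absolute value at most $d_i$. Together with Lemma \ref{local}, this gives $\Delta(X_i)\in p\ZZ_{\ge0}$. Since $R$ annihilates $J$, we have $\Delta(R)=p\dim J>0$.

Let $V$ be a nonzero module with $\Delta(V)=0$. Then $[V]/\dim V$ is unipotent on $J$ and has bounded powers, so it is the identity on $J$. Hence the modules with $\Delta=0$ are closed under tensor products, as well as under sums and subquotients. They are thus the modules over a quotient bialgebra of $H$, which is a Hopf algebra because it is finite dimensional. This quotient is proper, since $\Delta(R)>0$. By (H1) and (H6) it is commutative, so by Lemma \ref{proj} its only simple module is $\one$.

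Therefore $\Delta(X_i)\ge p$ for all $X_i\ne\one$, and
$$p(r-1)\ge p\dim J=\sum_{X_i\ne\one}m_i\Delta(X_i)\ge p(r-1).$$
So $J=I$, which means that $I$ is a division algebra. Moreover, $m_i=1$ for all $X_i\ne\one$.

Fix $X_i\ne\one$. Then $\dim P_i=p>d_i$, so $P_i$ is not simple. As $H$ is symmetric, $X_i$ occurs in $P_i$ at least twice, whereas it occurs in $R$ once. So $[P_i]-R$ is a nonzero element of $I$. The image of the Cartan map is an ideal of $K_\QQ$ containing this element and $R$, hence it is all of $K_\QQ$.
\end{proof}

We are now in case (ii) of \ref{galois}. Fix $\psi\ne d$, put $f:=f_\psi$, and let $v$ be any valuation of $L$ with $v(p)=1$. We claim that $v(f)\ge2$.

Let $z:=\sum_iX_iQ_i$, viewed in $K$. Then $t(zx)=\Tr(x\mid K)$ for all $x$. By (\ref{codeg}), $z$ acts in $\psi$ by $f\dim\psi$. The coefficient of $X_j$ in $z$ is
$$t(Q_jz)=\Tr(Q_j\mid K)\equiv r\dim Q_j\equiv0\pmod p,$$
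by Lemmas \ref{local} and \ref{proj}. So $z/p\in K$, and $d(z/p)=p$. Applying Lemma \ref{local} to $z/p$, we get $v(f\dim\psi)>1$. Since $\dim\psi<p$, this means that $v(f)>1$.

Next, the elements $w$ of Proposition \ref{unit} satisfy $d(w)=1$. By Lemma \ref{local}, we have $v(\gamma(f)/f-1)>0$ for all $\gamma$. The number of conjugates of $f$ is at most $r-1<p$, so their sum is $f$ times a $v$-adic unit. This sum is rational. Hence $v(f)\in\ZZ$, and the claim follows.

Thus $f/p^2$ is an algebraic integer, and by Lemma \ref{grading}, $\Rep(H)$ has a nontrivial faithful grading. Each component contributes at most $p$ to $\sum_i d_i\dim P_i$. But a nontrivial simple module alone contributes at least $2p$. This contradiction proves the theorem for $\ell=p$.

\subsection{A trace with rational weights}
In this subsection $H$ is any Hopf algebra whose dimension $q$ is prime to $p$. The normalized regular characters
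$$e:=\chi_{H^*}/q\in H,\qquad e':=\chi_H/q\in H^*$$
are nonzero idempotents. Put $s(V):=\dim(eV)$ for $V\in\Rep(H)$. Since $e$ is cocommutative, $s$ is a trace on $K$, and $eV^{\ot n}$ is stable under the cyclic shift $\pi$ of the tensor factors.

Let $\mathcal{R}=\sum h_i\ot h^i\in H\ot H^*$ be the canonical element. It is invertible, so it has finite order. The next lemma is proved by computing a trace with transfer matrices in two directions, as one does for lattice models on a torus.

\begin{lemma}\label{torus}
For every $V\in\Rep(H)$ and every $n\ge1$ prime to $p$, we have
$$\br(\mathcal{R}^n\mid V\ot H^*)=q\,\br(\pi\mid eV^{\ot n}).$$
\end{lemma}

\begin{proof}
Choose bases of $V$ and $H^*$, and a finite field $\FF$ containing the entries of the matrix of $\mathcal{R}$ on $V\ot H^*$. Lift this matrix arbitrarily to $W(\FF)$. View the lift as a $q\times q$ array of operators $A_{ab}$ on a lift $\widetilde V$ of $V$. Let $N=np^r$, and define
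$$T:=\sum_{a_1,\dots,a_N}A_{a_1a_2}\ot A_{a_2a_3}\ot\dots\ot A_{a_Na_1}.$$
This operator on $\widetilde V^{\ot N}$ commutes with $\pi$, and it reduces to the action of $qe$ on $V^{\ot N}$.

Orient $\pi$ so that $\Tr(\pi\circ(B_1\ot\dots\ot B_N))=\Tr(B_1\cdots B_N)$. Then $\Tr(\pi T^m)=\Tr(M^N)$, where $M$ is the block matrix with blocks $A_{a_1b_1}\cdots A_{a_mb_m}$. The matrix $M$ lifts the action of $\mathcal{R}$ on $V\ot(H^*)^{\ot m}$, and $(H^*)^{\ot m}$ is a free $H^*$-module of rank $q^{m-1}$. So by Lemma \ref{witt},
$$\Tr(\pi T^m)\equiv q^{m-1}\phi^r\big(\br(\mathcal{R}^n\mid V\ot H^*)\big)\pmod{p^{r+1}}.$$
Let $m\to\infty$ through factorials. Then $q^m\to1$, and $T^m$ converges to an idempotent $\tilde e$. Hence
\begin{equation}\label{limit}
q\Tr(\pi\tilde e)\equiv\phi^r\big(\br(\mathcal{R}^n\mid V\ot H^*)\big)\pmod{p^{r+1}}.
\end{equation}

We now compute the left hand side. Let $C:=\langle\pi^n\rangle\cong\ZZ/p^r$. The Brauer homomorphism ${\rm Br}$ sends a $C$-invariant matrix on $\widetilde V^{\ot N}$ to the reduction of its submatrix indexed by the $C$-fixed basis words \cite{B}. The image of $\tilde e$ is a summand of a permutation lattice for $\langle\pi\rangle=C\times\ZZ/n$. It is therefore a sum of lattices $W[C/C']\ot\chi$, with $\chi$ a character of $\ZZ/n$. Those with $C'\ne C$ contribute neither to the trace of $\pi$ nor to the image of ${\rm Br}(\tilde e)$. So $\Tr(\pi\tilde e)$ is the Brauer trace of $\pi$ on the image of ${\rm Br}(\tilde e)$.

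The $C$-fixed words are the $p^r$-fold repetitions of words of length $n$. Since $\Tr(B^{p^r})=\Tr(B)^{p^r}$ over $k$, the matrix ${\rm Br}(T)$ is the entrywise $p^r$-th power of the matrix of $qe$ on $V^{\ot n}$. Hence
$$\Tr(\pi\tilde e)=\phi^r\big(\br(\pi\mid eV^{\ot n})\big).$$
Substitute this in (\ref{limit}), apply $\phi^{-r}$, and let $r\to\infty$.
\end{proof}

\begin{corollary}\label{weights}
We have $s(H)=\dim(e'H^*)$, and $s=\sum_\psi s_\psi\tr_\psi$ with all $s_\psi\in\QQ$.
\end{corollary}

\begin{proof}
By Lemma \ref{torus} with $n=1$, applied to $H$ and to $H^*$, both $s(H)$ and $\dim(e'H^*)$ equal $\br(\mathcal{R}\mid H\ot H^*)/q$.

The case $n=1$ also shows that $\br(\mathcal{R}\mid V\ot H^*)$ is rational. So it is unchanged when $\mathcal{R}$ is replaced by $\mathcal{R}^n$, for a prime $n\ne p$ not dividing the order of $\mathcal{R}$. For such $n$ we get $\br(\pi\mid eV^{\ot n})=s(V)$. Reducing modulo $1-\zeta_n$ gives
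\begin{equation}\label{fermat}
s(x^n)\equiv s(x)\pmod n
\end{equation}
for $x=[V]$, and hence for all $x\in K$.

As (\ref{fermat}) holds for almost all primes, $s$ vanishes on nilpotent elements. So it is a trace on the maximal semisimple quotient of $K_\QQ$, i.e., $s=\sum s_\psi\tr_\psi$ with $s_\psi\in L$.

Let $\gamma\in{\rm Gal}(L/\QQ)$. We have $\tr_\psi(x^n)\equiv\tr_{\gamma\psi}(x)$ modulo any prime of $L$ above $n$ with Frobenius element $\gamma$. There are infinitely many such primes, so (\ref{fermat}) yields $s=\sum s_\psi\tr_{\gamma\psi}$. On the other hand $s$ is rational, so $s=\sum\gamma(s_\psi)\tr_{\gamma\psi}$. Therefore $\gamma(s_\psi)=s_\psi$.
\end{proof}

\subsection{The case $\ell\ne p$}

\begin{lemma}\label{grouplike}
Let $H$ be a non-semisimple Hopf algebra whose dimension is odd and prime to $p$. Then $H$ or $H^*$ has a nontrivial grouplike element. In particular, $\dim H\ne\ell$.
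\end{lemma}

\begin{proof}
Otherwise $S^4=\Id$ by (H2). Then $S^2$ is unipotent: this is clear for $p=2$, and follows from Proposition \ref{antipode} for $p\ne2$. So $\Tr(S^2)=\dim H\ne0$, contrary to (H3). If $\dim H=\ell$, then by (H1) one of $H,H^*$ is $k[\ZZ/\ell]$, and so $H$ is semisimple.
\end{proof}

\begin{proposition}\label{char}
If $\dim H=\ell^2$ and $H$ has a nontrivial $1$-dimensional module, then $H$ is basic.
\end{proposition}

\begin{proof}
We may assume that $H$ is not semisimple. Let $\Gamma\subset H^*$ be a group of $\ell$ grouplike elements, and let $e_\Gamma:=\ell^{-1}\sum_{g\in\Gamma}g$. Then $e_\Gamma e'=e'e_\Gamma=e'$, and $\dim(e_\Gamma H^*)=\ell$ by (H1). So $0<s(H)\le\ell$ by Corollary \ref{weights}.

Suppose that $s(H)=\ell$. Then $e'=e_\Gamma$. Hence for every simple module $X$,
$$\sum_{g\in\Gamma}\chi_{g\ot X}=\dim(X)\sum_{g\in\Gamma}g.$$
The coefficient of $\chi_X$ on the left is $1$ or $\ell$, which is nonzero in $k$. By linear independence of irreducible characters, $X\in\Gamma$. So $H$ is basic.

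It remains to rule out $s(H)<\ell$. In that case, let $y\in K$ be the image of
$$\sum_is(X_i)Q_i=\sum_\psi s_\psi\rho_\psi(1).$$
By (\ref{rho}), we have $\psi(y)=s_\psi F_\psi$. In particular $\ell^2s_d=d(y)=s(H)$, which is prime to $\ell$. The powers $y^{m!}$ converge to an idempotent $\epsilon\in K\ot\ZZ_\ell$ with $d(\epsilon)=1$. After embedding $L$ in $\overline{\QQ}_\ell$, we get
$$s_d+\sum_{\psi\ne d}s_\psi\,{\rm rank}\,\psi(\epsilon)=s(\epsilon)\in\ZZ_\ell.$$
Since $v_\ell(s_d)=-2$, there is $\psi\ne d$ with $v_\ell(s_\psi)\le-2$ and $\psi(\epsilon)\ne0$.

Then $\psi(y)$ has an eigenvalue $\lambda\ne0$, and $f:=\lambda/s_\psi$ is an eigenvalue of $F_\psi$. Both $\lambda$ and $f$ are algebraic integers. As $s_\psi$ is rational, $f/\ell^2$ is integral at all primes above $\ell$, and hence is an algebraic integer.

By Lemma \ref{grading}, $\Rep(H)$ has a nontrivial faithful grading. The trivial component is the representation category of a quotient Hopf algebra of dimension $1$ or $\ell$, so it is semisimple by Lemma \ref{grouplike}. Hence the trivial $H$-module is projective and $H$ is semisimple, a contradiction.
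\end{proof}

Finally, let $H$ be non-semisimple of dimension $\ell^2$. By Lemma \ref{grouplike} and Proposition \ref{char}, $H$ or $H^*$ is basic. If $H^*$ is basic, then $H$ is pointed. By (H7) it is a Taft algebra, which is basic as well. Theorem \ref{main} is proved. \qed

\section{Examples}\label{examples}

\begin{example}
Exactly one of the fourteen types in \cite{WW} is neither commutative nor cocommutative. It is the Radford algebra, generated by a grouplike element $g$ and an element $x$, with
$$g^p=1,\quad x^p=x,\quad gx-xg=g(g-1),\quad\Delta(x)=x\ot1+g\ot x.$$
By Theorem \ref{main}, every other Hopf algebra of dimension $p^2$ over $k$ is the coordinate algebra or the group algebra of a finite group scheme.
\end{example}

\begin{example}
For $p>2$, the restricted enveloping algebra $u(\mathfrak{sl}_2)$ has dimension $p^3$, and it has simple modules of dimensions $1,\dots,p$. So its dual is not pointed, and Theorem \ref{main} does not extend to dimension $\ell^3$. The same example shows that Theorem \ref{fusion}(2) needs semisimplicity.
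\end{example}

\begin{example}
Let $p=5$, and let $\C$ be the even part of the Verlinde category ${\rm Ver}_5$. It has simple objects $\one$ and $X$, with $X\ot X=\one\oplus X$. The numbers $f_\psi$ in (\ref{codeg}) are $(5\pm\sqrt5)/2$. Each has norm $5$ and their ratio is a unit, yet $\C$ has no nontrivial grading. So integrality is needed in Lemma \ref{grading}, and in Theorem \ref{fusion} it is not enough that the norm of $\FPdim(\C)$ be a prime power.
\end{example}

\end{document}
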